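# An elementary proof of local resolution of ideals subordinated to a foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belotto da Silva proved that an ideal on an analytic foliated manifold can be principalized by local blowings-up that preserve the class of singularities of the foliation. We give a short proof that invokes no resolution theorem. Its analytic tools are Weierstrass preparation and the existence theorem for ordinary differential equations. The proof also shows that two kinds of centres suffice: invariant submanifolds and transverse hypersurfaces.

## 1. Introduction

### 1.1. The theorem

All objects are analytic over $\mathbb K=\mathbb R$ or $\mathbb C$. A *foliated manifold* $(M,\theta,E)$ consists of a manifold $M$, a simple normal crossings divisor $E$, and a coherent subsheaf $\theta\subset\mathrm{Der}(-\log E)$ closed under Lie brackets. We write $r$ for the generic rank of $\theta$.

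A *centre* is a closed submanifold $C$ of positive codimension having normal crossings with $E$. For its blowing-up $\sigma:M'\to M$, put $E'=\sigma^{-1}(E\cup C)$. The letter $y$ always denotes a local equation of the exceptional divisor $\sigma^{-1}(C)$. If $C$ is a hypersurface, $\sigma$ is the identity and $C$ is added to $E$. A *local* blowing-up is a blowing-up of an open subset.

The *strict transform* $\widetilde\theta$ consists of those $\delta\in\mathrm{Der}(-\log E')$ for which some $y^k\delta$ is an $\mathcal O_{M'}$-combination of (meromorphic) lifts of sections of $\theta$. The blowing-up is *$\theta$-admissible* if the evaluation map $\theta_q\to T_qM/T_qC$ has the same rank at all $q\in C$. This is [B, Definition 4.1], whose Fitting ideals are generated, on $C$, by the minors of this map.

Let $\mathcal K\subset\mathbb K$ be a subfield. We call $\theta$ *$\mathcal K$-monomial* if the following hold at each point.

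* **(M1)** There are coordinates $(u,w)$ centred at the point, with $E=\{u_1\cdots u_l=0\}$, in which $\theta$ is generated by the $\partial_{w_i}$ and by some diagonal fields $\sum_j\alpha_ju_j\partial_{u_j}$ with $\alpha_j\in\mathcal K$. There may be more than $l$ coordinates $u_j$.
* **(M2)** $\mathrm{Der}(-\log E)/\theta$ is torsion-free.

The saturation of an involutive sheaf is involutive, so (M2) is the maximality condition of [B, Definition 3.1].

Suppose that $\theta$ is locally generated by $r$ fields $\partial_1,\dots,\partial_r$, as in [B, §7]. It is *log-canonical* if $\partial_1\wedge\dots\wedge\partial_r$, as a meromorphic section of $\bigwedge^r\mathrm{Der}(-\log E')$, vanishes along no exceptional divisor of any sequence of local blowings-up. This is McQuillan's condition that log discrepancies be nonnegative; see [BS, §2.6].

**Theorem 1** (Belotto da Silva [B, Main Theorems 1 and 2]). *Let $\mathcal P$ be either*

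1. *the class of $\mathcal K$-monomial singularities, or*
2. *a class of log-canonical singularities preserved by $\theta$-admissible blowings-up.*

*Let $(M,\theta,E)$ be of class $\mathcal P$, let $\mathcal I$ be a coherent ideal sheaf with nonzero stalks, and let $K\subset M$ be compact. Then there are finitely many maps $\tau_i:(M_i,\theta_i,E_i)\to(M,\theta,E)$ and compact sets $K_i\subset M_i$ such that:*

* **(a)** *$\tau_i^*\mathcal I$ is locally principal, with zero set in $E_i$;*
* **(b)** *$\bigcup_i\tau_i(K_i)$ is a compact neighbourhood of $K$;*
* **(c)** *each $\tau_i$ is a finite composite of $\theta$-admissible local blowings-up, and all the successive strict transforms of $\theta$, including $\theta_i$, are of class $\mathcal P$.*

In [B], log-canonicity is used only through the identity
$$\widetilde\theta=\sigma^*\theta\quad\text{for every blowing-up with $\theta$-invariant centre}\tag{$*$}$$
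(see §6 and Lemma 7.3 there). We derive $(*)$ from log-canonicity and use nothing else about it. Case 2 is therefore proved for every class that is preserved by $\theta$-admissible blowings-up and satisfies $(*)$, whether or not its members are locally free.

### 1.2. Previous work

The proof in [B] attaches to $\mathcal I$ a chain of derivative ideals, a tangency order and a type. It reduces the type by Hironaka's theorem in its functorial form. It then prepares a normal form, and lowers the tangency order by a case analysis in the charts of combinatorial blowings-up. This scheme is also used for related problems in [B2], [BB] and [J].

A global theorem for foliations of rank one is proved in [B1]. Abramovich, Belotto da Silva, Temkin and Włodarczyk [ABTW] prove a global, functorial theorem in every rank, using Rees algebras and weighted blowings-up of orbifolds. Their centres are weighted, whereas Theorem 1 requires ordinary smooth centres. Belotto da Silva and Spicer [BS] show that locally free log-canonical foliations are preserved by the blowings-up used in [ABTW]. I know of no earlier proof of Theorem 1 simpler than the one in [B].

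### 1.3. What is new

We use only two operations, called *moves*.

* **(B) Blow up an invariant centre**, that is, a centre to which all sections of $\theta$ are tangent. These sections lift to analytic fields tangent to $E'$. We let $\theta'=\sigma^*\theta$ be the sheaf that the lifts generate.
* **(C) Cut along a transverse hypersurface**, that is, a smooth hypersurface $H$ at each point of which some section of $\theta$ is transverse to $H$. That section is tangent to all strata of $E$, so $H$ is a centre. We put $M'=M$, $E'=E\cup H$ and $\theta'=\theta\cap\mathrm{Der}(-\log E')$.

Both moves produce foliated manifolds. Both are $\theta$-admissible blowings-up, the ranks being $0$ and $1$.

**Theorem 2.** *For every foliated manifold, with no hypothesis on its singularities, conclusions (a) and (b) can be achieved with each $\tau_i$ a finite composite of moves and open inclusions.*

Theorem 1 follows in §5. It was noted in [B, §6] that the hypothesis on singularities can be dropped if one changes the transform. The new contributions are the restriction to two moves and, chiefly, the proof, which has three simplifications.

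1. **No resolution theorem, functoriality or chain of derivative ideals is needed.** Points where $\theta$ does not vanish are settled outright by induction on dimension. At the other points we use maximal contact, and whenever we restrict to $\{z=0\}$ we add the functions $\theta(z)$ to the data. This forces the centres to be invariant. If one of the added functions becomes a unit, then $\theta$ no longer vanishes and the first case applies.
2. **The order drops by a Vandermonde determinant.** The single identity (2) below replaces the normal forms and cases of [B, §9].
3. **General admissible centres never occur.** Preservation of monomiality needs to be checked only for the two moves, which is a short coordinate computation.

The other ingredients are classical, and we prove them in the form needed. The preparation in §3 follows [BM1, §4] and [B, §8]. The systems, maximal contact and monomial case in §4 are Hironaka's [H], in the style of [BM2]. Lemma 4 is standard; compare [G]. The language of games is also used in [BB].

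## 2. Reduction to a game

A *position* is the germ of a foliated manifold at a point, always denoted $p$. In each round we choose a move $\sigma$ defined near $p$, and an opponent chooses the next point in $\sigma^{-1}(p)$. We *can achieve* a property if we have a strategy that reaches it in finitely many rounds against every opponent. Functions are pulled back without change of notation.

A *monomial* is a unit times a product of powers of equations of components of $E$. Monomials remain monomials after a move, and factors of monomials are monomials.

**Theorem 3.** *For every nonzero $f\in\mathcal O_p$, we can achieve that $f$ is a monomial.*

**Lemma 4.** *Given finitely many monomials, we can achieve by moves (B) that they are totally ordered by divisibility.*

*Proof.* Divisibility persists, so it suffices to treat two monomials. Their quotient is a unit times $\prod u_i^{c_i}$, where the $u_i$ define the components of $E$ through $p$. We are done unless $\max c>0>\min c$.

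In that case choose $i,j$ with $c_i=\max c$ and $c_j=\min c$, and blow up the invariant centre $\{u_i=u_j=0\}$. At the next point at least one of these two components is absent. The surviving components keep their exponents. The exceptional divisor has exponent $c_i+c_j$, which is strictly between $c_j$ and $c_i$. Hence the pair
$$(\max c-\min c,\ \text{number of indices at which $c$ is maximal or minimal})$$
decreases lexicographically. ∎

Consequently, if Theorem 3 holds in some dimension, then in that dimension we can achieve that any given nonzero ideal of $\mathcal O_p$ is generated by one monomial. Indeed, apply Theorem 3 to the product of finitely many nonzero generators, and then apply Lemma 4.

*Proof that Theorem 3 implies Theorem 2.* Call $p$ *good* if Theorem 2 holds for $K=\{p\}$. By compactness it suffices to show that every point is good. This is clear when $\mathcal I_p$ is generated by a monomial.

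Suppose that $\sigma$ is a move near $p$ and that all points of the compact fibre $\sigma^{-1}(p)$ are good. Finitely many of the resulting neighbourhoods cover a neighbourhood of the fibre. Its image is a neighbourhood of $p$, because $\sigma$ is proper and surjective. So $p$ is good.

Starting from a point that is not good, the opponent could therefore always choose a point that is not good. Then $\mathcal I$ would never be generated by a monomial, a contradiction. ∎

We prove Theorem 3 by induction on $n=\dim M$. The case $n=0$ is trivial, and the inductive step consists of Propositions 6 and 7. We write $\theta(p)\ne0$ if some section of $\theta$ does not vanish at $p$.

## 3. Points where $\theta$ does not vanish

**Lemma 5.** *Suppose $\partial_v\in\theta$ in coordinates $(x,v)$ centred at $p$, and let $N=\{v=0\}$. There is a foliated manifold $(N,\omega,E_N)$ such that, near $p$, we have $E=E_N\times\mathbb K$ and $\theta$ is generated by $\partial_v$ and $\omega$.*

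*Proof.* The divisor is a product because $\partial_v$ is tangent to it. Choose generators $\partial_v,\delta_1,\dots,\delta_k$ of $\theta$ with $\delta_i(v)=0$, and let $\delta$ be the column of the $\delta_i$. The brackets $[\partial_v,\delta_i]$ lie in $\theta$ and annihilate $v$. Hence $\partial\delta/\partial v=A\delta$ for an analytic matrix $A$.

Solving this linear equation gives $\delta=\Phi\cdot\delta|_{v=0}$ with $\Phi$ invertible. We may thus replace $\delta$ by $\delta|_{v=0}$. These fields generate a sheaf $\omega$ on $N$. Their brackets lie in $\theta$ and annihilate $v$, so restricting to $v=0$ shows that $\omega$ is involutive. ∎

In this situation a move on $N$, multiplied by the $v$-axis, is a move on $M$. It preserves the product description, and the points over $p$ lie in $\{v=0\}$. So any strategy on $N$ can be played on $M$.

**Proposition 6.** *If Theorem 3 holds in dimension $n-1$, then it holds in dimension $n$ when $\theta(p)\neq0$.*

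*Proof.* Define the *height* of $f$ as the least $d$ for which we can write
$$f=mg,\qquad m\text{ a monomial},\qquad (D^dg)(p)\neq0\ \text{ for some }D\in\theta_p .$$
Height $0$ means that $f$ is a monomial.

*Making the height finite.* Straighten a nonvanishing section of $\theta$ to $\partial_v$, apply Lemma 5, and expand $f=\sum_j f_j(x)v^j$. Playing on $N$, achieve that the ideal $(f_0,f_1,\dots)$ is generated by a monomial $m$. Then $f=mg$, and some coefficient of $g$ is a unit. So the height is finite.

*Lowering the height.* Let the height be $d>0$, realized by $m,g,D$. Then $g(p)=0$. It follows that $D(p)\ne0$, since otherwise $D$ would preserve the maximal ideal. Straighten $D$ to $\partial_v$, so that $g(0,v)$ has order $d$.

Apply Weierstrass preparation and absorb the unit in $m$. Then remove the term in $v^{d-1}$ by adding a function of $x$ to $v$, which does not change $\partial_v$. We obtain
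$$g=\sum_{j\in J}t_j,\qquad t_j=a_j(x)\,v^{d-j}\neq0,\qquad J\subset\{0,1,\dots,d\}\setminus\{1\}.\tag{1}$$
In particular $|J|\le d$.

Apply Lemma 5 in these coordinates. Playing on $N$, make $\prod_j a_j$ a monomial. Then cut along $\{v=0\}$. Now every $t_j$ is a monomial, the field $R=v\partial_v$ belongs to $\theta$, and $Rt_j=(d-j)t_j$.

By Lemma 4, achieve that one term $t_k$ divides all the others. This uses only moves (B), so $R$ lifts to a section of $\theta$. Put $h_j=t_j/t_k$ and $h=\sum_j h_j$. Then $f=(mt_k)h$ and $Rh_j=(k-j)h_j$, whence
$$(R^ih)(p)=\sum_{j\in J}(k-j)^i\,h_j(p),\qquad i=0,\dots,|J|-1.\tag{2}$$
The matrix $\big((k-j)^i\big)$ is an invertible Vandermonde matrix, and $h_k=1$. So one of the numbers (2) is nonzero, and $f$ has height at most $|J|-1\le d-1$. Repeating this step brings the height to $0$. ∎

## 4. Points where $\theta$ vanishes

**Proposition 7.** *For every nonzero $f\in\mathcal O_p$, we can achieve by moves (B) that $f$ is a monomial or $\theta(p)\ne0$.*

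We stop as soon as $\theta(p)\neq0$. Throughout this section we may therefore assume:

**(V)** *$\theta$ vanishes at the initial point and at every point the opponent chooses.*

A *system* $(N,S)$ consists of a germ of submanifold $N\subset M$ at $p$ and a finite set $S$ of pairs $(h,e)$. Here $h\in\mathcal O_{N,p}$ is taken up to a unit, and $e$ is a positive integer. A pair is *alive* if $\operatorname{ord}_ph\ge e$, and *dead* otherwise. The system is alive if all its pairs are.

A submanifold $C\subset N$ through $p$ is *permissible* if $\operatorname{ord}_Ch\ge e$ for all pairs. Here $\operatorname{ord}_Ch$ is the supremum of the $k$ with $h\in I_C^k$; it is additive on products.

Suppose we blow up a permissible centre. If the next point is not on the strict transform $N'$ of $N$, the system is declared dead. Otherwise it is replaced by $N'$ with the pairs $(h/y^e,e)$. To *kill* a system is to achieve that it is dead, using only moves (B) with permissible centres.

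When $(M,\{(f,1)\})$ has been killed, $f$ is a unit times a product of exceptional equations. So it suffices to show that systems can be killed.

**Lemma 8** (maximal contact). *Let $(x,v)$ be coordinates on $N$ centred at $p$, and let $H=\{v=0\}\subset N$. Suppose that a system $(N,T)$ contains a pair $(P,d)$ with*
$$P=v^d+\sum_{j=2}^d b_j(x)v^{d-j}.$$
*For each $(h,e)\in T$, write $h=\sum_{j<e}h_j(x)v^j+v^e\hat h$, and let $T_H$ consist of all the pairs $(h_j,e-j)$. Then a strategy that kills $(H,T_H)$ also kills $(N,T)$. While $T$ is alive, the transform of $P$ has order exactly $d$.*

*Proof.* The expansions show that $T$ is alive if and only if $T_H$ is. They also show that a centre permissible for $T_H$ is permissible for $T$. Choose $x$ so that such a centre is $\{x_1=\dots=x_s=v=0\}$. If the next point is off $N'$, both systems are dead. Suppose it is on $N'$.

In a chart $y=x_i$, with $v'=v/y$, we have
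$$h/y^e=\sum_{j<e}(h_j/y^{e-j})\,v'^j+v'^e\hat h,$$
and the functions $h_j/y^{e-j}$ do not depend on $v'$. So at points of $H'=\{v'=0\}$ the whole situation is reproduced, including the form of $P$. Where $v'\ne0$, the pair $(P/y^d,d)$ is dead, because $\partial_{v'}^{d-1}(P/y^d)=d!\,v'$.

At the one remaining point over $p$, we have $y=v$ and $x_i/v=0$ for $i\le s$. Since $b_j\in(x_1,\dots,x_s)^j$, the function $P/y^d$ equals $1$ there. So $T$ is dead at all points off $H'$. ∎

**Lemma 9.** *Assume (V). A system $(N,S)$ can be killed provided that $N\neq M$ or some function in $S$ is nonzero.*

*Proof.* We use induction on $\dim N$, and may assume that the system is alive. Call the components of $E$ present at the start, and their strict transforms, *old*. Call the exceptional divisors created later *new*. These labels are assigned afresh in each application of the lemma. Let $z_1,\dots,z_c$ be equations of $N$ with independent differentials. As long as $p\in N$, the following holds.

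**(T)** *The equations $u_i$ of the new components through $p$ restrict to part of a coordinate system on $N$.*

This is vacuous at the start. Suppose it holds, and let $C\subset N$ be a centre. Complete the $z_j$ and those $u_i$ that vanish on $C$ to a minimal system of equations of $C$, and adjoin the other $u_i$. These functions extend to coordinates in which $N$, $C$ and the new components are coordinate subspaces. So (T) holds again in the charts of the blowing-up.

**Step 1: guards.** Let $G$ consist of the following pairs, called *guards*:
$$\big((\partial z_j)|_N,\,1\big)\qquad\text{and}\qquad\big(t|_N,\,1\big).$$
Here $\partial$ runs through a finite set of generators of $\theta$, and $t$ runs through equations of the old components through $p$.

Under a move (B) permissible for $G$, guards transform into guards. Indeed, $t/y$ defines the strict transform of $\{t=0\}$, the $z_j/y$ define $N'$, and the lifts of the $\partial$ generate $\theta'$. Moreover $\partial y/y$ is analytic, so
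$$\partial\Big(\frac{z_j}{y}\Big)=\frac{\partial z_j}{y}-\frac{z_j}{y}\cdot\frac{\partial y}{y}$$
restricts to $(\partial z_j)/y$ on $N'$.

By (V), guards of the first kind never die. A guard of the second kind dies only when the point leaves an old component. It therefore suffices to kill $S\cup G$. If $S$ survives, we discard the dead guards and repeat, and this can happen only finitely many times.

The guards guarantee the following.

**(I)** *Let $I$ be a set of new components through $p$, and let $C=N\cap\{u_i=0:i\in I\}$. If $C\neq M$ and $C$ is permissible for $G$, then $C$ is an invariant centre.*

Indeed, by (T), $C$ is a submanifold with equations $z_j$ and $u_i$, $i\in I$. It is invariant because $\partial u_i\in(u_i)$ and the guards $\partial z_j$ vanish on it. It lies in every old component through $p$ and in the components in $I$. By (T), the equations of the remaining components are independent on $C$. So $C$ has normal crossings with $E$.

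If all functions in $S\cup G$ are zero, then $N\ne M$. By (I) we may blow up $N$, which kills the system. This covers the case $\dim N=0$. From now on some function in $S\cup G$ is nonzero.

**Step 2: reduction to a monomial.** Replacing $(h,e)$ by $(h^k,ke)$ affects neither being alive nor permissibility, and it commutes with transforms. So we may write $S\cup G=\{(h_\lambda,e)\}_\lambda$ with a common $e$. We keep track of a factorization, up to units,
$$h_\lambda=m\,g_\lambda,\qquad m=\prod_{i\text{ new}}u_i^{a_i},$$
starting with $m=1$. Put $d=\min_\lambda\operatorname{ord}_pg_\lambda<\infty$.

Suppose $d>0$. Make a linear change of coordinates on $N$, apply Weierstrass preparation, and remove the term in $v^{d-1}$. Then one of the $g_\lambda$ is, up to a unit, a polynomial $P$ as in Lemma 8. By that lemma and induction on $\dim N$, we can kill
$$T=\{(h_\lambda,e)\}_\lambda\cup\{(g_\lambda,d)\}_\lambda .$$
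Each centre $C$ used has $\operatorname{ord}_CP\le\operatorname{ord}_pP=d$ and $\operatorname{ord}_C(mP)\ge e$. Hence $\operatorname{ord}_Cm\ge e-d$. So the factorization persists, with nonnegative exponents:
$$h_\lambda/y^e=(y^{d-e}m)\,(g_\lambda/y^d).$$
When $T$ dies, either $S\cup G$ is dead or $d$ has decreased. Repeating, we may assume that $d=0$.

**Step 3: the monomial case.** Now some $g_\lambda$ is a unit, so the system is alive exactly when $\sum a_i\ge e$. Choose a minimal set $I$ with $\sum_{i\in I}a_i\ge e$. Then $C=N\cap\{u_i=0:i\in I\}$ is permissible, and by (I) we may blow it up.

Every point of $N'$ lies off the strict transform of at least one component $j\in I$. In $m/y^e$ the exceptional divisor has exponent $\sum_{i\in I}a_i-e$, which is less than $a_j$ by minimality. Thus $\sum a_i$ decreases, while $d$ remains $0$. After finitely many rounds the system is dead. ∎

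This proves Proposition 7, and with it Theorems 3 and 2.

## 5. Proof of Theorem 1

Apply Theorem 2. Since moves are $\theta$-admissible, it remains to check one statement: *if $\theta$ is of class $\mathcal P$, then after a move $\theta'=\widetilde\theta$, and $\theta'$ is of class $\mathcal P$.* Conclusion (c) then follows by induction along each sequence of moves.

The equality $\theta'=\widetilde\theta$ says that $Q=\mathrm{Der}(-\log E')/\theta'$ has no $y$-torsion. Suppose that $\theta'$ is generated at a point by $r$ fields, with wedge product $\xi\in\bigwedge^r\mathrm{Der}(-\log E')$. For a prime element $\pi$ of the local ring,
$$Q\text{ has nonzero $\pi$-torsion}\iff\pi\text{ divides }\xi,\tag{3}$$
because both sides say that the $r$ fields become linearly dependent modulo $\pi$.

### 5.1. Log-canonical classes

For a move (B), log-canonicity says that $y$ does not divide $\xi$. So (3) gives $\theta'=\widetilde\theta$, which is $(*)$.

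For a cut along $\{v=0\}$, the equality holds for every $\theta$. Choose coordinates $(x,v)$ with $\partial_v\in\theta$. By Lemma 5, $\theta$ has generators $\delta_i$ whose coefficients do not depend on $v$. If $v\delta=\sum c_i\delta_i$, then $\sum c_i(x,0)\delta_i=0$. Hence
$$\delta=\sum_i\frac{c_i-c_i(x,0)}{v}\,\delta_i\in\theta,$$
and so $\widetilde\theta=\theta\cap\mathrm{Der}(-\log E')=\theta'$.

In both cases $\widetilde\theta$ is of class $\mathcal P$ by hypothesis.

### 5.2. The monomial class

Take coordinates as in (M1) at a point $p$ of the centre. We first verify (M1) for $\theta'$.

*A cut along $\{v=0\}$.* The diagonal fields vanish at $p$, so we may assume $\partial_{w_1}v(p)\neq0$. Use $v$ as a coordinate in place of $w_1$. The old $\partial_{w_1}$ becomes a unit times $\partial_v$, and the other generators change by multiples of $\partial_v$. So $\theta$ keeps the form (M1). The cut replaces the generator $\partial_v$ by $v\partial_v$, and we count $v$ among the $u_j$.

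*A move (B) with centre $C$.* Choose a subset $A$ of the coordinates that restricts to a coordinate system on $C$. By normal crossings, we can include in $A$ every $u_j$ with $j\le l$ that does not vanish identically on $C$. The set $A$ contains every $w_i$, because $\partial_{w_i}$ is tangent to $C$. Thus $C$ is a graph
$$u_j=\varphi_j(A)\qquad(u_j\notin A),$$
with $\varphi_j=0$ when $j\le l$.

Each generator $\partial$ in (M1) satisfies $\partial u_j=\alpha_j u_j$ for some $\alpha_j\in\mathcal K$. The function
$$\partial(u_j-\varphi_j)-\alpha_j(u_j-\varphi_j)=\alpha_j\varphi_j-\partial\varphi_j$$
vanishes on $C$ and depends only on $A$, so it is zero. Replacing $u_j$ by $u_j-\varphi_j$ therefore changes neither the equation of $E$ nor the expressions of the generators.

Now $C$ is defined by some of the $u_j$. The standard charts of the blowing-up have coordinates of the form $u_j$, $u_j/u_k$ and $w_i$. So the generators keep the form (M1) in each chart. We again call the chart coordinates $(u,w)$.

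It remains to recentre at a point $q$ over $p$. Replace each $u_j$ with $u_j(q)\neq0$ by $s_j=\log(u_j/u_j(q))$, so that $u_j\partial_{u_j}=\partial_{s_j}$. After $\mathcal K$-linear changes of the generators and of the $s_j$, the generators other than the $\partial_{w_i}$ are
$$\partial_{s_i}+\sum_j\alpha_{ij}u_j\partial_{u_j}\quad(i\le\rho),\qquad\qquad\sum_j\alpha_{ij}u_j\partial_{u_j}\quad(i>\rho),$$
for some $\rho\ge0$. The sums run over the $u_j$ that vanish at $q$. Replacing these $u_j$ by $u_j\exp(-\sum_{i\le\rho}\alpha_{ij}s_i)$ turns the first fields into $\partial_{s_i}$ and leaves the second unchanged. This is (M1) at $q$, with $s_1,\dots,s_\rho$ counted among the $w$'s and the other $s_i$ among the $u$'s.

*Torsion.* For either move, take coordinates as in (M1) for $\theta'$ at a point of $M'$, and $r$ independent generators. Use the basis $u_j\partial_{u_j}$ ($j\le l$), $\partial_{u_j}$ ($j>l$), $\partial_{w_i}$ of $\mathrm{Der}(-\log E')$. The coefficients of $\xi$ are then constants times products of the $u_j$ with $j>l$. So a prime dividing $\xi$ must be such a $u_j$.

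By (3), $Q$ would then have torsion at nearby points of $\{u_j=0\}\setminus E'$. At those points the move changes nothing, so this contradicts (M2) for $\theta$. Hence $Q$ is torsion-free. This gives both (M2) for $\theta'$ and $\theta'=\widetilde\theta$, and completes the proof of Theorem 1. ∎

**Remark.** Log discrepancies can also be defined for sheaves that are not locally free, but their nonnegativity then need not imply $(*)$. An example is the sheaf of fields annihilating $x_1^3+x_2^3+x_3^3$ on $\mathbb C^3$, blown up at the origin. The proof in [B] rests on $(*)$ and does not cover such sheaves. Theorem 2 applies to them with the transform $\theta'$; we make no claim about their strict transforms.

## References

[ABTW] D. Abramovich, A. Belotto da Silva, M. Temkin, J. Włodarczyk, *Principalization on logarithmically foliated orbifolds*, arXiv:2503.00926.

[B] A. Belotto da Silva, *Local resolution of ideals subordinated to a foliation*, arXiv:1411.5009.

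[B1] A. Belotto da Silva, *Global resolution of singularities subordinated to a 1-dimensional foliation*, J. Algebra 447 (2016), 397–423.

[B2] A. Belotto da Silva, *Local monomialization of a system of first integrals of Darboux type*, Rev. Mat. Iberoam. 34 (2018), 967–1000.

[BB] A. Belotto da Silva, E. Bierstone, *Monomialization of a quasianalytic morphism*, arXiv:1907.09502.

[BS] A. Belotto da Silva, C. Spicer, *On log canonical locally free foliations: local characterisation and relative resolution*, arXiv:2612.13506.

[BM1] E. Bierstone, P. D. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988), 5–42.

[BM2] E. Bierstone, P. D. Milman, *Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant*, Invent. Math. 128 (1997), 207–302.

[G] R. A. Goward, Jr., *A simple algorithm for principalization of monomial ideals*, Trans. Amer. Math. Soc. 357 (2005), 4805–4812.

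[H] H. Hironaka, *Idealistic exponents of singularity*, in: Algebraic Geometry (J. J. Sylvester Symposium, 1976), Johns Hopkins Univ. Press, 1977, 52–125.

[J] Y. Jiang, *Local resolution of the second log-Fitting ideal*, arXiv:2611.04723.
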